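\documentclass{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{cleveref}

\title{Cohesive Ramsey's theorem and closure properties of the cut $\mathrm{I}^0_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}

\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\RT}{\mathsf{RT}^2_2}
\newcommand{\SRT}{\mathsf{SRT}^2_2}
\newcommand{\CRT}{\mathsf{CRT}^2_2}
\newcommand{\NURT}{\mathsf{NURT}^2_2}
\newcommand{\CAC}{\mathsf{CAC}}
\newcommand{\ADS}{\mathsf{ADS}}
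\newcommand{\ISig}{\mathsf{I}\Sigma}
\newcommand{\Icut}{\mathrm{I}^0_1}
\newcommand{\Cod}{\mathsf{Cod}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\uh}{{\upharpoonright}}

\begin{document}

\maketitle

\begin{abstract}
Cohesive Ramsey's theorem for pairs ($\CRT$) states that every 2-coloring of pairs is stable on some unbounded set. Over $\RCA_0$, it follows from the ascending descending sequence principle ($\ADS$), hence from the chain-antichain principle ($\CAC$). Ko{\l}odziejczyk and Sun showed that these implications fail over the weaker theory $\RCA_0^*$, because $\CRT$, unlike $\CAC$, forces the definable cut $\Icut$ to be closed under exponentiation. They asked whether the implications are restored once this closure is assumed.

We answer the question negatively for both principles. We construct a model of $\WKL_0^* + \CAC + \neg\CRT$ in which $\Icut$ satisfies true first-order arithmetic. In the same model, Ramsey's theorem holds for every stable coloring, and for every coloring which omits a pattern whose size belongs to $\Icut$.
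\end{abstract}

\section{Introduction}

A coloring $f : [\NN]^2 \to 2$ is \emph{stable} on an unbounded set $S$ if for every $x \in S$, the value $f(x,y)$ is the same for all sufficiently large $y \in S$. Ramsey's theorem for pairs ($\RT$) is commonly proven in two steps: one first makes the coloring stable, and then finds a homogeneous set for a stable coloring. Cholak, Jockusch and Slaman~\cite{cjs} turned this into a decomposition of $\RT$ into two principles of reverse mathematics.

This article is about the first step, and about the role played by $\Sigma^0_1$-induction in its derivation from other combinatorial statements. We refer to Simpson~\cite{simpson} for background on second-order arithmetic, and in particular on the systems $\RCA_0$, $\WKL_0$ and $\ACA_0$.

\subsection{Cohesive Ramsey's theorem}

We shall consider the following statements.
\begin{itemize}
    \item $\CRT$: every coloring $f : [\NN]^2 \to 2$ is stable on some unbounded set.
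    \item $\SRT$: every coloring $f : [\NN]^2 \to 2$ which is stable on $\NN$ has an unbounded homogeneous set.
    \item $\CAC$: every partial order on $\NN$ has an unbounded chain or antichain.
    \item $\ADS$: every linear order on $\NN$ agrees with $<$ or with $>$ on some unbounded set.
\end{itemize}
Over $\RCA_0$, they are related by the implications
$$
\RT \to \CAC \to \ADS \to \CRT,
$$
mostly due to Hirschfeldt and Shore~\cite{hs}. In particular, $\RT$ is equivalent to $\SRT + \ADS$ over $\RCA_0$.

The theory $\RCA_0^*$ of Simpson and Smith~\cite{ss} is obtained from $\RCA_0$ by replacing $\Sigma^0_1$-induction with $\Delta^0_0$-induction and the totality of exponentiation. Adding weak K\"onig's lemma yields $\WKL_0^*$. The first two implications above still hold over $\RCA_0^*$. Fiori-Carones, Ko{\l}odziejczyk and Kowalik~\cite{fkk} asked whether $\ADS$, or at least $\CAC$, still implies $\CRT$.

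\subsection{Closure properties of the cut $\Icut$}

Without $\Sigma^0_1$-induction, an unbounded set may have fewer than $k$ elements for some $k \in \NN$. The following cut measures this phenomenon.

\begin{definition}
$\Icut$ is the collection of all $k \in \NN$ such that every unbounded set has a finite subset of cardinality $k$.
\end{definition}

Equivalently, $\Icut$ is the intersection of all $\Sigma^0_1$-definable cuts, so $\Icut = \NN$ exactly when $\RCA_0$ holds. Its closure properties are closely tied to proof size. Ko{\l}odziejczyk, Wong and Yokoyama~\cite{kwy} showed that $\RT$ implies the closure of $\Icut$ under exponentiation, and deduced a non-elementary speedup over $\RCA_0^*$. By contrast, $\CAC$ does not imply this closure~\cite{fkk}, and gives no superpolynomial speedup for $\forall\Pi^0_3$ sentences~\cite{kowalik}. The question of~\cite{fkk} was recently settled along these lines.

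\begin{theorem}[Ko{\l}odziejczyk and Sun~\cite{ks}]
$\RCA_0^* + \CRT$ proves that $\Icut$ is closed under exponentiation. Consequently, $\RCA_0^* + \CAC$ does not prove $\CRT$.
\end{theorem}

The usual proof of $\CRT$ from $\ADS$ bounds the number of changes in a lexicographically monotone sequence of $k$-bit strings by $2^k$. It is therefore tempting to think that exponential closure is the only missing ingredient. Ko{\l}odziejczyk and Sun~\cite[Question 3.6]{ks} asked whether, over $\RCA_0^*$, either $\ADS$ or $\CAC$ implies $\CRT$ under the assumption that $\Icut$ is closed under exponentiation. We show that neither does.

\begin{theorem}\label{thm:answer}
$\WKL_0^* + \CAC + \SRT + \mbox{``$\Icut$ is closed under exponentiation''}$ does not prove $\CRT$.
\end{theorem}

Our main theorem is stronger in two ways. First, $\Icut$ may be assumed to satisfy any first-order sentence true in the standard integers. Second, the only feature of partial orders which matters is that their comparability graphs omit some finite configuration.

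\begin{definition}
A \emph{pattern} of size $r$ is a coloring $\pi : [r]^2 \to 2$. A coloring $f$ \emph{realizes} $\pi$ if there are $x_0 < \dots < x_{r-1}$ such that $f(x_a,x_b) = \pi(a,b)$ for all $a < b < r$, and \emph{omits} $\pi$ otherwise. Ramsey's theorem for non-universal colorings ($\NURT$) states that every coloring $f : [\NN]^2 \to 2$ which omits a pattern of size in $\Icut$ has an unbounded homogeneous set.
\end{definition}

\begin{theorem}\label{thm:main}
There is a countable model of $\WKL_0^* + \SRT + \NURT + \neg\CRT$ in which $\Icut$ is a model of true first-order arithmetic.
\end{theorem}

The method comes from the work of Le Hou\'erou and Levy Patey~\cite{ovw} on the Ordered Variable Word theorem, which builds on Kirby and Paris~\cite{kp} and on Patey and Yokoyama~\cite{py}. They split a large set into blocks of rapidly increasing sizes, and homogenize the blocks from the last to the first, each time applying a finite partition theorem to a product coloring. A decreasing sequence of large sets then determines a cut in a non-standard model.

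We make two changes to this scheme. The sizes grow along the levels of a tree, and not from left to right. Moreover, each level carries a graph, and the partition theorem is the one of Ne\v{s}et\v{r}il and R\"odl, so that this graph survives homogenization. These graphs define a coloring with no stable set in the cut. They play the part of the random coloring in~\cite[Theorem 3.1]{ks}, whose use there depends on the failure of exponential closure.

\subsection{Organization of the paper}

\Cref{sect:largeness} defines our notion of largeness and associates a word with each pair of nodes. In \Cref{sect:canonical}, we show that every coloring of pairs depends only on this word on some large subset. We use this in \Cref{sect:crt} to prove two dichotomies, which are the basic steps of the construction. \Cref{sect:consequences} contains the proof of \Cref{thm:main}, its consequences, a case in which $\ADS$ does imply $\CRT$, and two open questions.

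\section{Largeness}\label{sect:largeness}

Sections~\ref{sect:largeness} to~\ref{sect:crt} belong to ordinary finite combinatorics. Their statements are first-order, so they hold in every model of true arithmetic.

\begin{definition}
Let $B$ be a non-empty finite linearly ordered set. A \emph{$B$-graph} is a finite linearly ordered set $V$, together with
\begin{itemize}
    \item a partition of $V$ into possibly empty \emph{parts} indexed by $B$, such that the part of $b$ precedes the part of $b'$ whenever $b < b'$;
    \item a \emph{label} $G(u,v) \in \{0,1,*\}$ for all $u < v$ lying in different parts.
\end{itemize}
An \emph{embedding} is an injection which preserves the order, the index of each part, and the labels. A $B$-graph is \emph{$t$-universal} if every $B$-graph whose parts have at most $t$ elements embeds into it.
\end{definition}

A $t$-universal $B$-graph always exists: put together copies of the finitely many graphs to be embedded, and label the remaining pairs by $*$. Each of its parts has at least $t$ elements. If $B' \subseteq B$ is non-empty, then the parts indexed by $B'$ form a $t$-universal $B'$-graph.

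\begin{theorem}[Ne\v{s}et\v{r}il and R\"odl~\cite{nr}, Abramson and Harrington~\cite{ah}]\label{thm:nr}
Let $A$ and $D$ be finite linearly ordered structures in a finite relational language, and let $k \geq 1$. There is a finite linearly ordered structure $C$ such that for every $k$-coloring of the copies of $A$ in $C$, some copy of $D$ in $C$ has all its copies of $A$ of the same color.
\end{theorem}

\begin{lemma}\label{lem:rho}
For all $p,t,k \geq 1$, there is a number $\rho$ such that the following holds whenever $|B| \leq p$.
\begin{itemize}
    \item[(1)] Some $t$-universal $B$-graph has at most $\rho$ elements.
    \item[(2)] For every $\rho$-universal $B$-graph $V$ and every $k$-coloring of the singletons and pairs of $V$, there is a $t$-universal $W \subseteq V$ on which the color of $\{u\}$ depends only on the part of $u$, and the color of $\{u,v\}$ depends only on the parts of $u$ and $v$ and, if these differ, on $G(u,v)$.
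\end{itemize}
\end{lemma}

\begin{proof}
It suffices to treat one $B$. Let $D$ be a $t$-universal $B$-graph, seen as an ordered structure with a unary predicate for each part and a binary relation for each label. Apply \Cref{thm:nr} successively to each substructure of $D$ of size 1 or 2. We obtain an ordered structure $C$ such that for every $k$-coloring of its singletons and pairs, there is a copy of $D$ in which isomorphic singletons and pairs have the same color.

We turn $C$ into a $B$-graph. Delete the points which lie in no copy of $D$, so that each remaining point belongs to exactly one part. Order the points first by their part, and then by the order of $C$. A pair of points from different parts keeps its label if it lies in a copy of $D$, and is labeled $*$ otherwise. None of this affects the copies of $D$. Hence $\rho = |C|$ satisfies (1) and (2), since the resulting graph embeds into every $\rho$-universal $B$-graph.
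\end{proof}

We write $\rho(p,t,k)$ for the least such number. Note that $\rho(p,t,k) \geq t$.

\begin{definition}\label{def:tower}
A \emph{tower} of height $d$ consists of finite linearly ordered sets $V_0, \dots, V_d$ and numbers $t_l(i)$, for $1 \leq l \leq d$ and $0 \leq i \leq d$, such that $V_0$ is a singleton and, for $1 \leq l \leq d$,
\begin{itemize}
    \item $t_l(0) \geq |V_{l-1}| + 2$;
    \item $t_l(i+1) \geq \rho(|V_{l-1}|, t_l(i), 2^{3^d})$ for every $i < d$;
    \item $V_l$ is a $t_l(d)$-universal $V_{l-1}$-graph.
\end{itemize}
Given a function $g$, the tower is \emph{$g$-fast} if $t_l(0) \geq g(|V_{l-1}|)$ for every $l$.
\end{definition}

For every $d$ and $g$, one builds a $g$-fast tower of height $d$ one level at a time. Until the end of \Cref{sect:crt}, we fix a tower of height $d$.

We see the tower as a tree: the \emph{children} of $b \in V_{l-1}$ are the elements of the part of $b$ in $V_l$. For $x \in V_h$ and $l \leq h$, we write $x \uh l$ for the ancestor of $x$ in $V_l$, and we let $X \uh l = \{ x \uh l : x \in X\}$ for $X \subseteq V_h$. Given $\sigma \in V_l$, we say that $x$ is \emph{above} $\sigma$ if $x \uh l = \sigma$, and \emph{to the left} of $\sigma$ if $x \uh l < \sigma$.

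\begin{definition}\label{def:large}
Let $h, i \leq d$ and $\Lambda \subseteq [1,h]$. A non-empty set $X \subseteq V_h$ is \emph{$(\Lambda,i)$-large} if for every $l \in [1,h]$,
\begin{itemize}
    \item if $l \in \Lambda$, then $X \uh l$ is a $t_l(i)$-universal $X \uh (l-1)$-graph;
    \item if $l \notin \Lambda$, then each node of $X \uh (l-1)$ has exactly one child in $X \uh l$, and all the labels in $X \uh l$ are $*$.
\end{itemize}
A set $Y$ \emph{refines} $X$ if $Y \subseteq X \uh l$ for some $l \leq h$.
\end{definition}

The set $V_d$ is $([1,d],d)$-large, and every $(\Lambda,i+1)$-large set is $(\Lambda,i)$-large. Note that removing some nodes at level $l$, together with everything above them, preserves the conditions of \Cref{def:large} at all levels greater than $l$.

\begin{lemma}\label{lem:basic}
Let $X \subseteq V_h$ be $(\Lambda,i)$-large and let $l \leq h$.
\begin{itemize}
    \item[(1)] $X \uh l$ is $(\Lambda \cap [1,l], i)$-large.
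    \item[(2)] For every $\sigma \in X \uh l$, the set of elements of $X$ above $\sigma$ is $(\Lambda \cap (l,h], i)$-large.
    \item[(3)] For every $\Lambda' \subseteq \Lambda$, $X$ has a $(\Lambda',i)$-large subset.
\end{itemize}
\end{lemma}

\begin{proof}
Item (1) is immediate. For (2), there is a single node at each level up to $l$, hence no label to consider at these levels. For (3), it suffices to remove one level $j$ from $\Lambda$. Embed into $X \uh j$ the graph which has one point in each part and all labels equal to $*$, and keep the elements of $X$ above its image.
\end{proof}

\subsection{Largeness and words}

\begin{definition}
Let $x < y$ belong to $V_h$. Their \emph{splitting level} is the least $m$ such that $x \uh m \neq y \uh m$. Their \emph{word} is the function $w(x,y) : (m,h] \to \{0,1,*\}$ defined by
$$
w(x,y)(j) = G(x \uh j, y \uh j).
$$
A word on an interval is a \emph{$\Lambda$-word} if it takes the value $*$ outside $\Lambda$.
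\end{definition}

The word is well defined, since $x \uh j$ and $y \uh j$ have different parents for $j > m$. For fixed $h$, its length determines $m$. If $X$ is $(\Lambda,i)$-large, then every pair in $X$ has its splitting level in $\Lambda$, and its word is a $\Lambda$-word. The next two lemmas show that there are no other constraints.

\begin{lemma}\label{lem:realize}
Let $X \subseteq V_h$ be $(\Lambda,i)$-large, let $m \in \Lambda$, and let $b_0 < \dots < b_{r-1}$ be nodes of $X \uh m$ with the same parent. For $a < a' < r$, let $w_{a,a'}$ be a $\Lambda$-word on $(m,h]$. Then there are $x_0, \dots, x_{r-1} \in X$, with $x_a$ above $b_a$, such that $w(x_a,x_{a'}) = w_{a,a'}$ for all $a < a'$.
\end{lemma}

\begin{proof}
We choose the nodes $x_a \uh j$ by induction on $j > m$. If $j \notin \Lambda$, the choice is forced and all the labels are $*$, as required. If $j \in \Lambda$, embed into $X \uh j$ the graph which has one point in the part of each $x_a \uh (j-1)$, with labels $w_{a,a'}(j)$.
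\end{proof}

\begin{lemma}\label{lem:steer}
Let $X \subseteq V_h$ be $(\Lambda,i+1)$-large, let $m \in \Lambda$, and let $\xi < \eta$ be nodes of $X \uh m$ with the same parent. Let $m \leq l \leq h$ and let $u$ be a $\Lambda$-word on $(m,l]$. There are some $x \in X$ above $\xi$ and a $(\Lambda \cap (m,l], i)$-large set $Y \subseteq X \uh l$ of nodes above $\eta$, with the following property: for every $\nu \in Y$ and every $\Lambda$-word $w$ on $(m,h]$ extending $u$, there is some $y \in X$ above $\nu$ such that $w(x,y) = w$.
\end{lemma}

\begin{proof}
For $m \leq j \leq h$, we define a node $\xi_j \in X \uh j$ and a set $Z_j \subseteq X \uh j$ of nodes greater than $\xi_j$. Let $\xi_m = \xi$ and $Z_m = \{\eta\}$. Given $\xi_{j-1}$ and $Z_{j-1}$, we have three cases.

Case $j \notin \Lambda$. Let $\xi_j$ be the child of $\xi_{j-1}$ in $X \uh j$, and let $Z_j$ be the set of children of the nodes of $Z_{j-1}$ in $X \uh j$.

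Case $j \in \Lambda$ and $j \leq l$. By \Cref{lem:rho}(1), there is a $t_j(i)$-universal $Z_{j-1}$-graph $D$ with at most $t_j(i+1)$ points. Add a point in the part of $\xi_{j-1}$, joined to every point of $D$ by the label $u(j)$. Embed this graph into $X \uh j$. Let $\xi_j$ be the image of the new point and let $Z_j$ be the image of $D$.

Case $j \in \Lambda$ and $j > l$. Proceed likewise with the graph which has one point in the part of $\xi_{j-1}$, and three points in the part of each node of $Z_{j-1}$, joined to the first point by the labels $0$, $1$ and $*$. The other labels are arbitrary.

Let $x = \xi_h$ and $Y = Z_l$. For $m \leq j \leq l$, we have $Y \uh j = Z_j$, so $Y$ has the required largeness. Given $\nu$ and $w$, the labels between the ancestors of $x$ and those of $\nu$ spell $u$. Above $\nu$, follow at each level $j > l$ a child in $Z_j$ whose label with $\xi_j$ is $w(j)$. This leads to the desired $y$.
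\end{proof}

\section{A canonical Ramsey theorem}\label{sect:canonical}

We now show that the word of a pair is the only information which a coloring can retain on every large subset. The proof is a backward induction on product colorings, as in the treatment of the Graham-Rothschild theorem in~\cite{ovw}. Once the higher levels are homogenized, the behavior of the coloring above one or two nodes is described by a table. The number of possible tables is small enough for them to be used as colors at the current level.

\begin{proposition}\label{prop:canonical}
Let $X \subseteq V_h$ be $(\Lambda,i+1)$-large and let $f : [X]^2 \to 2$. There is a $(\Lambda,i)$-large set $Y \subseteq X$ on which $f(x,y)$ depends only on $w(x,y)$.
\end{proposition}

\begin{proof}
We construct sets $X = X^h \supseteq X^{h-1} \supseteq \dots \supseteq X^0$ such that $X^l \uh l = X \uh l$, the set $X^l$ satisfies the conditions of $(\Lambda,i)$-largeness at all levels greater than $l$, and the following hold.
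\begin{itemize}
    \item[($A_l$)] For every $b \in X \uh l$, there is a function $\varphi_b$, from the words of length less than $h-l$ to $2$, such that $f(x,y) = \varphi_b(w(x,y))$ for all $x < y$ in $X^l$ above $b$.
    \item[($B_l$)] For all $b < b'$ in $X \uh l$, there is a function $\varphi_{b,b'}$, from the words on $(l,h]$ to $2$, such that
    $$
    f(x,y) = \varphi_{b,b'}\big( (G(x \uh j, y \uh j))_{l < j \leq h} \big)
    $$
    for all $x,y \in X^l$ above $b$ and $b'$, respectively.
\end{itemize}
For $l = h$, condition ($A_h$) is vacuous, and ($B_h$) holds with $\varphi_{b,b'}$ equal to $f(b,b')$ on the empty word. Assume that $X^l$ and its tables have been constructed, with $l \geq 1$.

If $l \notin \Lambda$, let $X^{l-1} = X^l$. Each node of $X \uh (l-1)$ has a single child in $X \uh l$, so ($A_{l-1}$) and ($B_{l-1}$) follow from ($A_l$) and ($B_l$).

If $l \in \Lambda$, color each $b \in X \uh l$ by $\varphi_b$, and each pair $b < b'$ by $\varphi_{b,b'}$. There are at most $2^{3^d}$ tables of each kind. Since $X \uh l$ is $t_l(i+1)$-universal, \Cref{lem:rho}(2) yields a $t_l(i)$-universal $X \uh (l-1)$-graph $W \subseteq X \uh l$. Let $X^{l-1}$ be the set of elements of $X^l$ above a node of $W$. Every part of $W$ is non-empty, so $X^{l-1} \uh (l-1) = X \uh (l-1)$, and the largeness conditions hold at all levels from $l$ on.

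To check ($A_{l-1}$), fix $a \in X \uh (l-1)$ and a pair $x < y$ of $X^{l-1}$ above $a$. If $w(x,y)$ has length less than $h-l$, then $x$ and $y$ are above the same child $b \in W$ of $a$, and $\varphi_b$ depends only on $a$. If it has length $h-l$, then they are above two different children $b < b'$ of $a$ in $W$, and $\varphi_{b,b'}$ depends only on $a$. In both cases, $f(x,y)$ is determined by $a$ and $w(x,y)$.

To check ($B_{l-1}$), fix $a < a'$ in $X \uh (l-1)$. For children $b,b' \in W$ of $a$ and $a'$, the table $\varphi_{b,b'}$ depends only on $a$, $a'$ and $G(b,b')$. So $f(x,y)$ is determined by $a$, $a'$ and the labels at the levels in $(l-1,h]$.

Finally, $Y = X^0$ is as required, by ($A_0$).
\end{proof}

\section{Cohesive Ramsey's theorem}\label{sect:crt}

The two propositions of this section provide the basic steps of the proof of \Cref{thm:main}. Both involve the following finite form of instability.

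\begin{definition}
Let $f$ be a coloring of the pairs of $V_h$, let $S \subseteq V_h$, and let $Y \subseteq V_l$ with $l \leq h$. A node $x \in V_h$ \emph{alternates on $S$ along $Y$} for $f$ if for every $\nu \in Y$ and every $e < 2$, there is some $y \in S$ above $\nu$ such that $x < y$ and $f(x,y) = e$.
\end{definition}

If $f$ is only defined on $[X]^2$ for some $X \subseteq V_h$, we use the same terminology for $x \in X$ and $S \subseteq X$. The first proposition says that a coloring with no large homogeneous set is both unstable and universal.

\begin{proposition}\label{prop:dichotomy}
Let $n \geq 2$, let $X \subseteq V_h$ be $(\Lambda,i+2)$-large with $|\Lambda| \geq n^2$, and let $f : [X]^2 \to 2$. There are a set $\Lambda' \subseteq \Lambda$ with $|\Lambda'| \geq (n-1)/2$ and a $(\Lambda',i)$-large set $Y$ refining $X$, such that one of the following holds.
\begin{itemize}
    \item[(1)] $Y \subseteq X$ and $Y$ is $f$-homogeneous.
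    \item[(2)] There are $m \in \Lambda$ and $\eta \in V_m$ such that all the elements of $Y$ are above $\eta$, and
    \begin{itemize}
        \item[(a)] some $x \in X$ to the left of $\eta$ alternates on $X$ along $Y$ for $f$;
        \item[(b)] every pattern of size at most $|V_{m-1}|$ is realized by elements of $X$ to the left of $\eta$.
    \end{itemize}
\end{itemize}
\end{proposition}

\begin{proof}
By \Cref{prop:canonical}, there are a $(\Lambda,i+1)$-large set $X' \subseteq X$ and a function $\varphi$ on words such that $f(x,y) = \varphi(w(x,y))$ on $X'$. Write $\Lambda = \{\lambda_1 < \lambda_2 < \dots\}$. For $1 \leq a < n$, let
$$
m_a = \lambda_{an} \qquad \mbox{and} \qquad l_a = \lambda_{(a+1)n-1},
$$
and let $W_a$ be the set of $\Lambda$-words on $(m_a,h]$ which take the value $*$ throughout $(m_a,l_a]$.

Case 1: $\varphi$ is constant on each $W_a$. Choose $e < 2$ such that the set $\Lambda'$ of those $m_a$ for which the constant is $e$ has at least $(n-1)/2$ elements. By \Cref{lem:basic}(3), $X'$ has a $(\Lambda',i)$-large subset $Y$. A pair in $Y$ splits at some level $m_a \in \Lambda'$, and its word is a $\Lambda'$-word. Since $\Lambda'$ is disjoint from $(m_a,l_a]$, this word belongs to $W_a$. Thus $Y$ is homogeneous for the color $e$.

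Case 2: for some $a$, there are $w^0, w^1 \in W_a$ with $\varphi(w^0) = 0$ and $\varphi(w^1) = 1$. Let $m = m_a$ and $l = l_a$. Pick a node of $X' \uh (m-1)$. It has at least $|V_{m-1}|+2$ children in $X' \uh m$. Let $\xi < \eta$ be the last two.

Apply \Cref{lem:steer} to $X'$, with $u$ the constant word $*$ on $(m,l]$. We obtain some $x$ above $\xi$ and a $(\Lambda',i)$-large set $Y$ above $\eta$, where $\Lambda' = \Lambda \cap (m,l]$ has $n-1$ elements. Both $w^0$ and $w^1$ extend $u$, so (a) holds.

For (b), let $\pi$ be a pattern of size $r \leq |V_{m-1}|$. Apply \Cref{lem:realize} to the first $r$ children, prescribing the word $w^{\pi(b,b')}$ for each pair $b < b' < r$. The resulting elements realize $\pi$, and they are to the left of $\eta$.
\end{proof}

We now define the coloring which will witness the failure of $\CRT$.

\begin{definition}\label{def:coloring}
For $x < y$ in $V_d$, let $c(x,y)$ be the first letter of $w(x,y)$ which is different from $*$, and let $c(x,y) = 0$ if there is no such letter.
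\end{definition}

The second proposition says that any candidate solution for $c$ can be either avoided or made unstable. The point of using the \emph{first} letter is that the candidate cannot correct a color through its choices at higher levels.

\begin{proposition}\label{prop:defeat}
Let $n \geq 1$, let $X \subseteq V_h$ be $(\Lambda,i+1)$-large with $|\Lambda| \geq 2n+2$, and let $S \subseteq V_d$. There are a set $\Lambda' \subseteq \Lambda$ with $|\Lambda'| \geq n$, a node $\eta$, and a $(\Lambda',i)$-large set $Y$ refining $X$, all of whose elements are above $\eta$, such that one of the following holds.
\begin{itemize}
    \item[(1)] No element of $S$ is above $\eta$.
    \item[(2)] Some $x \in S$ to the left of $\eta$ alternates on $S$ along $Y$ for $c$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $m = \min \Lambda$ and let $l$ be the $(n+2)$-th element of $\Lambda$. If some $\eta \in X \uh l$ has no element of $S$ above it, then (1) holds by \Cref{lem:basic}(2), with $\Lambda' = \Lambda \cap (l,h]$.

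Assume now that every node of $X \uh l$ has an element of $S$ above it. The set $X \uh (m-1)$ is a singleton, so any two nodes $\xi < \eta$ of $X \uh m$ have the same parent. Apply \Cref{lem:steer} to the large set $X \uh l$, with $u$ the constant word $*$ on $(m,l-1]$. We obtain a node $x' \in X \uh l$ above $\xi$ and a $(\Lambda',i)$-large set $Y \subseteq X \uh (l-1)$ above $\eta$, where $\Lambda' = \Lambda \cap (m,l-1]$ has $n$ elements. Let $x \in S$ be above $x'$.

Fix $\nu \in Y$ and $e < 2$. Since $l \in \Lambda$, the word $u$ followed by the letter $e$ is a $\Lambda$-word. So it is equal to $w(x',y')$ for some $y' \in X \uh l$ above $\nu$. Let $y \in S$ be above $y'$. Then $w(x,y)$ extends $w(x',y')$, and therefore $c(x,y) = e$. This proves (2).
\end{proof}

\section{Consequences and open questions}\label{sect:consequences}

Given a cut $I$ of a model $M$, let $\Cod(M/I)$ be the family of all sets $E \cap I$, where $E$ is $M$-finite. By Simpson and Smith~\cite{ss}, if $M$ satisfies $\mathsf{I}\Delta_0 + \exp$ and $I$ is a proper cut closed under exponentiation, then $(I,\Cod(M/I)) \models \WKL_0^*$. We obtain our model in this form.

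\begin{maintheorem}
There is a countable model of $\WKL_0^* + \SRT + \NURT + \neg\CRT$ in which $\Icut$ is a model of true first-order arithmetic.
\end{maintheorem}

\begin{proof}
By compactness and the L\"owenheim-Skolem theorem, there is a countable model $M$ of true arithmetic containing a tower of non-standard height $d$ which is $g$-fast for every function $g$ definable without parameters. We apply the results of the previous sections inside $M$.

Let $v_0 < \dots < v_{N-1}$ enumerate $V_d$. Let $a_0 = N+1$ and $a_{j+1} = 2^{a_j}$. To the node $v_j$ we assign the interval $[v_j] = [a_j,a_{j+1})$. For any node $\sigma$, let $[\sigma]$ be the union of the intervals $[v]$ for $v \in V_d$ above $\sigma$. This is again an interval, and we write $\bar\sigma$ for its minimum.

We transfer $c$ to a coloring $\hat c$ of the pairs of integers less than $a_N$. If $x \in [v]$ and $y \in [v']$ with $v < v'$ in $V_d$, let $\hat c(x,y) = c(v,v')$. All the other pairs have color $0$.

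\medskip
\emph{Construction.}
A \emph{condition} is a triple $(X,\Lambda,i)$ in $M$ such that $X$ is $(\Lambda,i)$-large and both $|\Lambda|$ and $i$ are non-standard. Its \emph{stem} is the unique node of $X \uh (\min \Lambda - 1)$. Starting from $(V_d,[1,d],d)$, we build conditions $(X_s,\Lambda_s,i_s)$ for $s \in \omega$, such that $X_{s+1}$ refines $X_s$ and $\Lambda_{s+1} \subseteq \Lambda_s$. Let $\sigma_s$ be the stem at stage $s$ and let $m_s = \min \Lambda_s$. The intervals $[\sigma_s]$ are decreasing under inclusion.

Since $M$ is countable, we can arrange that each of the following tasks is carried out at infinitely many stages $s$.
\begin{itemize}
    \item[(T1)] \emph{For each $M$-finite set $E$.} If $|E| > |V_{m_s-1}|$, do nothing. Otherwise, since $X_s \uh m_s$ has at least $|V_{m_s-1}|+2$ nodes, it has a node $\eta$, other than its first one, such that $[\eta] \cap E = \emptyset$. Pass to the elements above $\eta$, by \Cref{lem:basic}(2).
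    \item[(T2)] \emph{For each $l \leq d$.} One of $\Lambda_s \cap [1,l)$ and $\Lambda_s \cap (l,d]$ has non-standard size. Take it as $\Lambda_{s+1}$, by \Cref{lem:basic}(3).
    \item[(T3)] \emph{For each $M$-finite coloring $f : [a_N]^2 \to 2$.} Apply \Cref{prop:dichotomy} to the coloring $(x,y) \mapsto f(\bar x,\bar y)$ of $[X_s]^2$, with $n = \lfloor \sqrt{|\Lambda_s|} \rfloor$.
    \item[(T4)] \emph{For each $M$-finite set $S$.} Apply \Cref{prop:defeat} to the set $\{ v \in V_d : [v] \cap S \neq \emptyset \}$, with $n = \lfloor |\Lambda_s|/2 \rfloor - 1$.
\end{itemize}
Each task produces a condition. Whenever a task provides a node $\eta$, the new stem $\sigma_{s+1}$ is above $\eta$. Let
$$
I = \{ z \in M : z \leq \bar\sigma_s \mbox{ for some } s \in \omega \}
\qquad \mbox{and} \qquad
\mathcal{M} = (I,\Cod(M/I)).
$$
For every $s$, all the elements of $I$ from $\bar\sigma_s$ on belong to $[\sigma_s]$.

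\medskip
\emph{The cut $I$.}
Consider a stage $s'$ at which (T1) is carried out for $E = \emptyset$, and let $\xi$ be the first node of $X_{s'} \uh m_{s'}$. Then
$$
\bar\sigma_{s'} \leq \bar\xi \leq \max [\xi] < \bar\sigma_{s'+1}
\qquad \mbox{and} \qquad
2^{\bar\xi} \leq \bar\sigma_{s'+1}.
$$
There are infinitely many such stages, so $I$ is a proper cut closed under exponentiation, and $\mathcal{M} \models \WKL_0^*$. Moreover, for each $s \leq s'$, some element of $X_s$ is above $\xi$. Hence:
\begin{itemize}
    \item[$(\dagger)$] for every $s \in \omega$ and $z \in I$, there is some $\nu \in X_s$ such that $z < \bar\nu$ and $[\nu] \subseteq I$.
\end{itemize}
In particular, the set $H_s = \{ \bar\nu : \nu \in X_s \} \cap I$ belongs to $\mathcal{M}$ and is unbounded.

\medskip
\emph{The cut $\Icut$.}
Let $J = \{ l : l < m_s \mbox{ for some } s \in \omega\}$ and let
$$
K = \{ k : k \leq |V_l| \mbox{ for some } l \in J \}.
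$$
By (T1), $J$ has no largest element. Also $K \subseteq I$, since $a_0 > |V_d|$. We claim that $K$ is the cut $\Icut$ of $\mathcal{M}$.

Let $k \in K$, and let $S$ be an $M$-finite set such that $S \cap I$ is unbounded in $I$. Let $E$ consist of the first $k$ elements of $S$, or of all of them if $|S| < k$. We have $k \leq |V_{m_s-1}|$ for all sufficiently large $s$, so (T1) ensures that $E \cap I$ is bounded in $I$. Thus $S \cap I \not\subseteq E$, which means that $E$ is a $k$-element subset of $S \cap I$, bounded in $I$. So $k \in \Icut$.

Conversely, let $k \in I \setminus K$, and let $l \leq d$ be maximal such that $|V_l| < k$. Then $l$ is an upper bound of $J$, so $l \notin J$. By (T2), there is some $s$ such that $\Lambda_s \subseteq [1,l)$. Then $|X_s| = |X_s \uh \max \Lambda_s| \leq |V_l| < k$. The unbounded set $H_s$ therefore has no subset of size $k$, so $k \notin \Icut$. This proves the claim.

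If $g$ is a non-decreasing function definable without parameters and $l \in J$, then $l+1 \in J$ and $g(|V_l|) \leq t_{l+1}(0) \leq |V_{l+1}|$. So the initial segment $K$ is closed under all functions definable without parameters. Since $M$ has definable Skolem functions, $K$ is an elementary substructure of $M$, hence a model of true arithmetic.

\medskip
\emph{$\SRT$ and $\NURT$ hold.}
Consider a coloring of $[I]^2$ in $\mathcal{M}$ which has no unbounded homogeneous set in $\mathcal{M}$. It is the restriction of an $M$-finite coloring $f : [a_N]^2 \to 2$. Let $s$ be a stage at which (T3) is carried out for $f$. The first alternative of \Cref{prop:dichotomy} cannot occur, as $H_{s+1}$ would be homogeneous. So the second one holds, for some $m \geq m_s$ and some node $\eta$ with $\bar\eta \in I$.

By (a), there is a node $x$ with $\bar x < \bar\eta$ such that $f(\bar x,\cdot)$ takes both values on $[\nu]$ for every $\nu \in X_{s+1}$. By $(\dagger)$, $f$ is not stable on $I$. By (b), every pattern of size at most $|V_{m_s-1}|$ is realized by $f$ below $\bar\eta$. There are infinitely many such stages $s$, so $f$ realizes in $I$ every pattern whose size belongs to $K$. Thus $\mathcal{M} \models \SRT + \NURT$.

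\medskip
\emph{$\CRT$ fails.}
The restriction of $\hat c$ to $[I]^2$ belongs to $\mathcal{M}$. Let $S$ be an $M$-finite set, and let $s$ be a stage at which (T4) is carried out for $S$. In the first alternative of \Cref{prop:defeat}, $S$ is disjoint from $[\sigma_{s+1}]$, so $S \cap I$ is bounded in $I$. In the second one, there is some $x \in S$ with $x < \bar\eta \in I$ such that $\hat c(x,\cdot)$ takes both values on $S \cap [\nu]$ for every $\nu \in X_{s+1}$. By $(\dagger)$, $\hat c$ is not stable on $S \cap I$. Hence $\hat c$ is stable on no unbounded set of $\mathcal{M}$.
\end{proof}

Let $\mathsf{T}$ be the theory consisting of $\WKL_0^* + \SRT + \NURT$ and of the relativizations to $\Icut$ of all true first-order sentences.

\begin{corollary}\label{cor:cac}
$\mathsf{T}$ proves $\CAC$, $\ADS$ and the closure of $\Icut$ under exponentiation, but does not prove $\CRT$. In particular, \Cref{thm:answer} holds.
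\end{corollary}

\begin{proof}
Every standard number belongs to $\Icut$. The comparability graph of a partial order has no induced cycle of length 5, so the comparability coloring omits a pattern of size 5. Its homogeneous sets are the chains and the antichains. Given a linear order $<_L$, color a pair $x < y$ by $1$ if $x <_L y$, and by $0$ otherwise. This coloring omits the pattern defined by $\pi(0,1) = \pi(1,2) = 1$ and $\pi(0,2) = 0$. So $\NURT$ implies both $\CAC$ and $\ADS$. The closure of $\Icut$ is the relativization of a true sentence. The last assertion is \Cref{thm:main}.
\end{proof}

Since $\RT$ implies $\CRT$, the equivalence between $\RT$ and $\SRT + \ADS$ also fails over $\RCA_0^*$, whichever true first-order sentences are assumed of $\Icut$. The separation is already visible at the level of $\Pi^1_1$ sentences, by an argument from~\cite{fkk}.

\begin{corollary}
$\RCA_0^* + \CRT$ proves a $\Pi^1_1$ sentence which is not provable in $\mathsf{T}$.
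\end{corollary}

\begin{proof}
We use two known facts about a model $(M,\mathcal{X})$ of $\RCA_0^*$ in which $\Sigma^0_1$-induction fails. It has a proper $\Sigma^0_1$-definable cut $J$ closed under exponentiation~\cite[Lemma 9]{ky}. For any such $J$, $\CRT$ holds in $(M,\mathcal{X})$ if and only if it holds in $(J,\Cod(M/J))$~\cite[Corollary 3.10]{fkk}.

Let $\Phi$ state that for every set $A$ such that $\ISig_1(A)$ fails, every $\Delta_1(A)$-definable 2-coloring of pairs is stable on some unbounded $\Delta_1(A)$-definable set. Assume that $(M,\mathcal{X}) \models \RCA_0^* + \CRT$, and let $A \in \mathcal{X}$ be such a set. The $\Delta_1(A)$-definable sets form a model of $\RCA_0^*$, which has a cut $J$ as above. This cut is also $\Sigma^0_1$-definable in $(M,\mathcal{X})$. Applying the second fact in both models shows that the $\Delta_1(A)$-definable sets satisfy $\CRT$. Thus $\RCA_0^* + \CRT$ proves $\Phi$.

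In the model of \Cref{thm:main}, $\Sigma^0_1$-induction fails, since $a_0 \in I \setminus K$. The sentence $\Phi$ is false there, as witnessed by the join of $\hat c$ with a parameter for this failure.
\end{proof}

In our model, $\Icut$ is an intersection of $\Sigma^0_1$-definable cuts with no least one. This cannot be avoided, as the next proposition shows. Its proof is the argument of Hirschfeldt and Shore~\cite{hs}, with the bookkeeping suggested in~\cite[Remark 3.5]{ks}. We use two facts recalled in~\cite[Section 2]{ks}: over $\RCA_0^*$, every $\Sigma^0_1$-definable cut indexes the increasing enumeration of some unbounded set, and $\ADS$ extends to linear orders on unbounded sets.

\begin{proposition}
Every model of $\RCA_0^* + \ADS$ in which $\Icut$ is $\Sigma^0_1$-definable and closed under exponentiation satisfies $\CRT$.
\end{proposition}

\begin{proof}
Let $A = \{ x_j : j \in \Icut \}$ be an unbounded set, enumerated in increasing order, and let $f : [\NN]^2 \to 2$. For $x_k \in A$, let $z(x_k)$ be the sequence $f(x_0,x_k), \dots, f(x_{k-1},x_k)$ followed by zeros. Order $A$ by comparing these sequences lexicographically, and break ties by $<$. By $\ADS$, there is an unbounded set $H \subseteq A$ on which $z$ is monotone.

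Fix $x_j \in H$. As $y$ ranges over the elements of $H$ greater than $x_j$, the first $j+1$ bits of $z(y)$ vary monotonically. So the set of those $y$ at which they change has no subset of size $2^{j+1}$. Since $2^{j+1} \in \Icut$, this set is bounded. Hence $f(x_j,y)$ is eventually constant on $H$.
\end{proof}

\subsection{Open questions}

\Cref{thm:main} controls the first-order theory of $\Icut$, but says nothing about its coded subsets. It is natural to ask whether a second-order assumption on this cut can restore the implication.

\begin{question}
Let $(M,\mathcal{X})$ be a model of $\RCA_0^* + \ADS$ such that $\Icut \neq M$ and $(\Icut,\Cod(M/\Icut)) \models \ACA_0$. Does $(M,\mathcal{X})$ satisfy $\CRT$?
\end{question}

Both $\CAC$ and $\SRT$ are polynomially simulated by $\RCA_0^*$ with respect to $\forall\Pi^0_3$ sentences~\cite{kowalik,ks}. Our use of \Cref{thm:nr} gives no comparable bound for colorings which omit an arbitrary pattern.

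\begin{question}
Fix a standard pattern $\pi$. Is Ramsey's theorem for the colorings which omit $\pi$ polynomially simulated by $\RCA_0^*$ with respect to $\forall\Pi^0_3$ sentences?
\end{question}

\end{document}
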